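# A direct proof of the characterisation of the Dixmier property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Archbold, Robert and Tikuisis characterised the unital C\*-algebras with the Dixmier property in terms of maximal ideals and traces. We give a short proof that uses only basic C\*-algebra theory and convexity. The main step takes a state that minimises a self-adjoint element over a unitary orbit and produces a trace from it by an explicit formula. No von Neumann algebras, selection theorems or earlier averaging theorems are used.

## 1. Introduction

Let $A$ be a unital C\*-algebra with centre $Z$ and tracial state space $T(A)$. For $x\in A$, let $D(x)$ be the norm-closed convex hull of $\{uxu^*: u\in A\text{ unitary}\}$. The algebra has the *Dixmier property* if $D(x)\cap Z\neq\emptyset$ for every $x$. It is *weakly central* if $M\mapsto M\cap Z$ is injective on the set $\operatorname{Max}(A)$ of maximal ideals. For $M\in\operatorname{Max}(A)$, let $I_M$ be the closed ideal generated by $M\cap Z$.

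We prove the following theorem of Archbold, Robert and Tikuisis [ART, Theorems 1.1 and 2.6].

**Theorem.** *For a unital C\*-algebra $A$, the following are equivalent.*

* **(a)** *$A$ has the Dixmier property.*
* **(b)** *$A$ is weakly central, every simple quotient of $A$ has at most one tracial state, and every extreme tracial state of $A$ factors through a simple quotient.*
* **(c)** *$A$ is weakly central and, for each $M\in\operatorname{Max}(A)$, the algebra $A/I_M$ has at most one tracial state, which vanishes on $M/I_M$ if it exists.*

*Suppose these conditions hold, and let $Y$ be the set of maximal ideals $M$ annihilated by a (necessarily unique) tracial state $\tau_M$. Then $Y$ is closed in the hull-kernel topology of $\operatorname{Max}(A)$, the map $M\mapsto\tau_M$ is a homeomorphism of $Y$ onto the extreme boundary $\partial_eT(A)$, and $T(A)$ is a Bauer simplex, possibly empty.*

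### Previous proofs

Dixmier [D] proved that von Neumann algebras have the Dixmier property. Haagerup and Zsidó [HZ] proved the theorem for simple $A$. Ozawa [O] characterised averaging to zero when every nonzero quotient has a tracial state.

The hard part of the general theorem is that (b) implies (a). In [ART], a candidate central element is constructed with the Katětov–Tong insertion theorem. It is then shown to lie in $D(a)$ by a criterion for $0\in D(a)$ due to Ng, Robert and Skoufranis [NRS, Theorem 4.7]. That criterion carries most of the difficulty. I know of three proofs of it, and each passes to the bidual $A^{**}$.

1. In [NRS] it follows from a general majorization theorem. The proof uses comparison of projections, the centre-valued trace and Dixmier's theorem.
2. In [ART, Theorem 4.4] the bidual is split into finite and properly infinite parts. The first is handled by Dixmier's theorem and the centre-valued trace, and the second by theorems of Halpern and Strătilă–Zsidó.
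3. Chand, Robert and Sutradhar [CRS] prove a version for tuples. They use the same splitting, Dixmier's theorem, and an approximation lemma of Zsidó for simple traceless C\*-algebras.

The later work on maximally mixed states [ART2] and on local variants of the Dixmier property [AGR] builds on [ART].

### What is new

The theorem is known, and the contribution here is the proof. Lemma 1 replaces all the von Neumann algebra theory above by one differentiation and one formula for a trace. An extreme point argument then replaces the insertion theorem and the semicontinuity arguments that prepare for it. The Haagerup–Zsidó theorem is not assumed and comes out as a special case.

We use elementary C\*-algebra theory and the Hahn–Banach, Banach–Alaoglu and Krein–Milman theorems. We also use the Jordan decomposition [P, 3.2.5]: a bounded self-adjoint functional $f$ is a difference $f_+-f_-$ of positive functionals with $\|f\|=f_+(1)+f_-(1)$.

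Several ideas are borrowed, although all the steps are proved below.

* Condition (1) is the second-order part of the passivity condition of Pusz and Woronowicz [PW]. Inequality (2) is a form of De Cannière's spectral passivity [DC].
* Formula (3) is in the style of Cuntz and Pedersen [CP]. Its additivity comes from the easy, invertible case of Pedersen's Riesz decomposition [P, 1.4.10].
* Lemma 2 is the device from de Branges's proof of the Stone–Weierstrass theorem [dB]. For a single trace it is standard; see [ART, Lemma 2.4].
* The successive averaging at the end of Section 3 is classical [D, A1]. The easy implications in Section 4 essentially follow [A2] and [ART].

## 2. Two lemmas

For self-adjoint $a\in A$, let $P(a)$ be the set of states $\varphi$ such that

$$\varphi\big([h,[a,h]]\big)\ge 0\qquad\text{for all } h=h^*\in A. \tag{1}$$

This set is convex and weak\* compact, and it does not change when a real scalar is added to $a$. The left side of (1) is the second derivative of $s\mapsto\varphi(e^{ish}ae^{-ish})$ at $s=0$. Hence $\varphi\in P(a)$ whenever $\varphi(uau^*)\ge\varphi(a)$ for all unitaries $u$.

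In a matrix algebra, such a minimising state gives at least as much weight to each negative eigenvector of $a$ as to each positive one. A multiple of the trace therefore fits between the two sets of weights. The next proof carries this out in general.

**Lemma 1.** *Let $a=a^*\in A$ and $\varphi\in P(a)$, with $\varphi(a)>0$. Then either $a$ has positive image in some simple quotient of $A$, or $\tau(a)>0$ for some tracial state $\tau$.*

*Proof.* Write $a=a_+-a_-$ as usual, and consider the right ideal $R=\{x\in A: a_+x=0\}$.

**Step 1: an inequality.** We claim that

$$\varphi(x^*x)\le\varphi(xx^*)\qquad\text{whenever } x\in R \text{ and } x^*x\le a_+ . \tag{2}$$

For $t\ge0$ put $x_t=e^{ta}xe^{-ta}$, so that $\frac{d}{dt}x_t=[a,x_t]$. Writing $x_t=h_t+ik_t$ with $h_t,k_t$ self-adjoint, we get

$$\frac{d}{dt}[x_t^*,x_t]=[x_t,[a,x_t^*]]+[x_t^*,[a,x_t]]=2[h_t,[a,h_t]]+2[k_t,[a,k_t]].$$

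By (1), the function $t\mapsto\varphi([x_t^*,x_t])$ is nondecreasing. Since $a_+x=0$, we have $e^{ta}x=e^{-ta_-}x$, and so

$$\|x_t\|^2\le\|xe^{-ta}\|^2\le\|e^{-ta}a_+e^{-ta}\|\le\sup_{s\ge0}se^{-2ts}\longrightarrow0\qquad(t\to\infty).$$

Thus this nondecreasing function tends to $0$. Its value at $t=0$ is therefore at most $0$, which is (2).

**Step 2: a trace.** Suppose that $a$ has positive image in no simple quotient, that is, $a_-$ lies in no maximal ideal. Then $1$ is a finite sum $\sum r_jw_j$ with $r_j\in A$ and $w_j\in a_-A\subseteq R$. Since

$$1=\Big(\sum r_jw_j\Big)^*\Big(\sum r_jw_j\Big)\le\Big\|\sum r_jr_j^*\Big\|\sum w_j^*w_j,$$

the element $w=\sum w_j^*w_j$ is invertible. For $c\ge0$ define

$$\tau(c)=\inf\Big\{\sum_j\varphi(x_jx_j^*)\ :\ x_j\in R,\ \ \sum_jx_j^*x_j=c\Big\}, \tag{3}$$

where the families $(x_j)$ are finite. We say that such a family *represents* $c$. The family $(w_jw^{-1/2}c^{1/2})$ represents $c$, so $0\le\tau(c)<\infty$.

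Scaling families shows that $\tau$ is positively homogeneous, and concatenating them shows that it is subadditive. Replacing $x_j$ by $x_ju$ shows that $\tau(u^*cu)=\tau(c)$ for unitary $u$.

To prove additivity, let $c_1,c_2\ge0$, and suppose first that $c=c_1+c_2$ is invertible. Put $v_k=c^{-1/2}c_k^{1/2}$ for $k=1,2$. Then $v_k^*cv_k=c_k$ and $v_1v_1^*+v_2v_2^*=1$. If $(x_j)$ represents $c$, then $(x_jv_k)_j$ represents $c_k$, so

$$\tau(c_1)+\tau(c_2)\le\sum_{j,k}\varphi(x_jv_kv_k^*x_j^*)=\sum_j\varphi(x_jx_j^*).$$

Hence $\tau(c_1)+\tau(c_2)=\tau(c)$. For arbitrary $c_1,c_2\geq 0$, three applications of the invertible case give

$$\tau(c_1+c_2)+\tau(1)=\tau(c_1+c_2+1)=\tau(c_1)+\tau(c_2+1)=\tau(c_1)+\tau(c_2)+\tau(1).$$

So $\tau$ is additive and extends to a positive linear functional on $A$. It is unitarily invariant, and hence tracial, because the unitaries span $A$.

**Step 3: comparison.** The single element $a_-^{1/2}\in R$ represents $a_-$, so $\tau(a_-)\le\varphi(a_-)$. If $(x_j)$ represents $a_+$, then (2) applies to each $x_j$, so $\tau(a_+)\ge\varphi(a_+)$. Therefore

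$$\tau(a)\ge\varphi(a)>0.$$

In particular $\tau\neq0$, and $\tau/\tau(1)$ is the required tracial state. ∎

For a state $\varphi$ and a positive invertible $z\in Z$, let $\varphi^z$ be the state $x\mapsto\varphi(zx)/\varphi(z)$. We need the next lemma for $n=1$ and $n=2$.

**Lemma 2.** *Let $K$ be a convex set of $n$-tuples of states, where the states in each tuple agree on $Z$. Suppose that $K$ is invariant under $(\varphi_j)\mapsto(\varphi_j^z)$ for every positive invertible $z\in Z$. If $(\varphi_j)$ is an extreme point of $K$, then there is $M\in\operatorname{Max}(A)$ such that every $\varphi_j$ vanishes on $I_M$.*

*Proof.* Let $\chi$ be the common restriction of the $\varphi_j$ to $Z$. If $z\in Z$ is self-adjoint with spectrum in $(0,1)$, then

$$\varphi_j=\chi(z)\,\varphi_j^z+(1-\chi(z))\,\varphi_j^{1-z}\qquad(j=1,\dots,n).$$

Extremality gives $\varphi_j(zx)=\chi(z)\varphi_j(x)$ for all $x\in A$. By linearity this holds for all $z\in Z$. So each $\varphi_j$ vanishes on the closed ideal generated by $\ker\chi$. This ideal is therefore proper and lies in a maximal ideal $M$. Since $\ker\chi$ has codimension one in $Z$, we have $M\cap Z=\ker\chi$. ∎

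## 3. Proof that (c) implies (a)

A simple unital C\*-algebra has trivial centre. So for each $M\in\operatorname{Max}(A)$, the ideal $M\cap Z$ is the kernel of a character $\chi_M$ of $Z$. A maximal ideal $M'$ containing $I_M$ must then satisfy $M'\cap Z=M\cap Z$. Consequently,

$$\text{if $A$ is weakly central, $M$ is the only maximal ideal containing $I_M$.} \tag{4}$$

Assume (c), and let $a\in A$ be self-adjoint. Below, $u$ ranges over the unitaries of $A$.

**Step 1.** *If two states $\varphi,\psi$ agree on $Z$, then*

$$\inf_u\varphi(uau^*)\le\sup_u\psi(uau^*). \tag{5}$$

Suppose not. The weak\* closure of the unitary orbit of $\varphi$ is compact and unitarily invariant. Replace $\varphi$ by a state in this closure whose value at $a$ is least. Likewise, replace $\psi$ by a state in its own orbit closure whose value at $a$ is greatest. The restrictions to $Z$ do not change. Now $\varphi(a)>\psi(a)$, and $(\varphi,\psi)$ belongs to the compact convex set

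$$K=\{(\varphi',\psi')\in P(a)\times P(-a):\ \varphi'|_Z=\psi'|_Z\}.$$

By the Krein–Milman theorem, we may replace $(\varphi,\psi)$ by an extreme point of $K$ that still satisfies $\varphi(a)>\psi(a)$. For positive $z\in Z$ we have $z[h,[a,h]]=[z^{1/2}h,[a,z^{1/2}h]]$, so Lemma 2 applies to $K$. Thus $\varphi$ and $\psi$ both vanish on some $I_M$.

Pass to $B=A/I_M$, keeping the same notation. Self-adjoint elements lift, so $\varphi\in P(a)$ and $\psi\in P(-a)$ also in $B$. By (4), the only simple quotient of $B$ is $A/M$. Choose a state $\rho$ of $B$ that factors through $A/M$, taking the unique tracial state of $B$ if there is one. This is possible by (c).

Pick $\lambda\neq\rho(a)$ with $\psi(a)<\lambda<\varphi(a)$, and apply Lemma 1 in $B$ to $\varphi$ and $a-\lambda$. Either alternative gives $\rho(a)\ge\lambda$. Applying it to $\psi$ and $\lambda-a$ gives $\rho(a)\le\lambda$. This contradiction proves (5).

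**Step 2.** *The distance $d=\operatorname{dist}(D(a),Z)$ is zero.*

Taking real parts shows that $d=\operatorname{dist}(D(a),Z_{\rm sa})$. We first prove that

$$\operatorname{dist}(D(a),Z)\le\tfrac12\|a\|. \tag{6}$$

We may assume $d>0$. Separate the convex set $D(a)+Z_{\rm sa}$ from the open ball of radius $d$ about $0$ in $A_{\rm sa}$. This gives a self-adjoint functional $f$ of norm one with $f\ge d$ on $D(a)+Z_{\rm sa}$. Being bounded below on the subspace $Z_{\rm sa}$, it vanishes on $Z$.

In particular $f(1)=0$, so the Jordan decomposition gives $f=\frac12(\varphi-\psi)$ for states $\varphi,\psi$ that agree on $Z$. For every $u$ we have $\varphi(uau^*)-\psi(uau^*)\ge2d$. Together with (5), this yields

$$2d-\|a\|\le\inf_u\varphi(uau^*)\le\sup_u\psi(uau^*)\le\|a\|-2d.$$

This proves (6) for every self-adjoint $a$.

Now apply (6) to $b-z$, where $b\in D(a)$ and $z\in Z_{\rm sa}$. Since $D(b-z)\subseteq D(a)-z$, we get $d\le\frac12\|b-z\|$. Taking the infimum over $b$ and $z$ gives $d\le d/2$, so $d=0$.

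**Step 3.** *For every $x\in A$, the set $D(x)$ meets $Z$.*

Call a convex combination of inner automorphisms an *average*. Averages are contractive, fix $Z$ pointwise, and are closed under composition. Write $x=a+ib$ with $a,b$ self-adjoint, and let $\varepsilon>0$. By Step 2, choose an average $\alpha$ with $\operatorname{dist}(\alpha(a),Z)<\varepsilon$, and then an average $\beta$ with $\operatorname{dist}(\beta\alpha(b),Z)<\varepsilon$. Then $\operatorname{dist}(\beta\alpha(x),Z)<2\varepsilon$. Hence $\operatorname{dist}(D(x),Z)=0$ for every $x\in A$.

Starting from $x_0=x$, choose $x_n\in D(x_{n-1})$ and $z_n\in Z$ with $\|x_n-z_n\|\le2^{-n}$. The set $D(x_n)$ lies within $2^{-n}$ of $z_n$ and contains $x_m$ for all $m\ge n$. So $(x_n)$ is Cauchy, and its limit lies in $D(x)\cap Z$. ∎

## 4. The remaining assertions

**(a) implies (b).** If $x$ lies in a closed ideal, then so does all of $D(x)$. Also, each tracial state is constant on each $D(x)$. By (a), a tracial state is therefore determined by its restriction to $Z$.

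Let $M_1\ne M_2$ be maximal ideals, and write $1=m_1+m_2$ with $m_i\in M_i$. If $z\in D(m_1)\cap Z$, then $z\in M_1$ and $1-z\in D(m_2)\subseteq M_2$. Hence $z\notin M_2$, and $A$ is weakly central.

Any tracial state vanishing on a maximal ideal $M$ restricts to $\chi_M$ on $Z$. So $A/M$ has at most one tracial state.

Finally, let $\tau\in\partial_eT(A)$. By Lemma 2 with $K=T(A)$, it vanishes on some $I_M$. For $m\in M$, choose $z\in D(m)\cap Z\subseteq M\cap Z$. Then $\tau(m)=\tau(z)=0$, so $\tau$ factors through $A/M$.

**(b) implies (c).** Fix $M$. The tracial states vanishing on $I_M$ form a closed face of $T(A)$, which we may assume is nonempty. An extreme point $\tau$ of this face is extreme in $T(A)$, so it vanishes on some maximal ideal $M'$. It then vanishes on $M'+I_M$, which is therefore proper. Hence $I_M\subseteq M'$, and $M'=M$ by (4). By the Krein–Milman theorem, every state in the face factors through $A/M$. By (b), there is at most one such tracial state.

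**The description of $T(A)$.** Assume the equivalent conditions. We have seen that the restriction map $r:\tau\mapsto\tau|_Z$ is injective on $T(A)$. By compactness, it is an affine homeomorphism onto its image.

If $r(\tau)$ is a character, then $\tau$ is extreme, because characters are pure states. Conversely, by (b), each extreme $\tau$ is some $\tau_M$, and $r(\tau_M)=\chi_M$. Writing $\widehat Z$ for the character space of $Z$, we obtain

$$F:=r(T(A))\cap\widehat Z=r(\partial_eT(A))=\{\chi_M:M\in Y\}.$$

The first expression shows that $F$ is closed. By the Krein–Milman theorem, $r(T(A))$ is the closed convex hull of $F$, that is, the set of Radon probability measures on $F$. So $T(A)$ is a Bauer simplex, possibly empty.

The map $M\mapsto\chi_M$ from the compact space $\operatorname{Max}(A)$ to the Hausdorff space $\widehat Z$ is injective by weak centrality. It is continuous, since the characters vanishing on a set $S\subseteq Z$ pull back to the maximal ideals containing $S$. It is therefore a homeomorphism onto its image. Hence $Y$, the preimage of $F$, is closed, and $M\mapsto\tau_M=r^{-1}(\chi_M)$ is a homeomorphism of $Y$ onto $\partial_eT(A)$. This completes the proof of the theorem. ∎

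**Remark.** If $A$ is simple, then $I_M=0$, and neither Lemma 2 nor the passage to an extreme point is needed in Section 3. Lemma 1 and the rest of that section then prove the Haagerup–Zsidó theorem directly, treating algebras with one tracial state and with none at the same time.
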